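\documentclass[12pt,reqno]{amsart}
\usepackage[hmargin=2cm,bmargin=2cm,tmargin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,enumerate,parskip,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\vt}{\mathfrak{v}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Elastic frames with infinitely many beams]{Elastic frames with
infinitely many beams:\\ an optimal condition for self-adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
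We study three-dimensional frames of Euler--Bernoulli beams with rigid
joints, assuming no uniform bounds on lengths, stiffnesses or degrees.
The joint conditions of Berkolaiko and Ettehad are shown to define a
self-adjoint operator whenever the natural periods of the beams have
infinite sum along every ray. If all beams have the same stiffnesses,
this means that the \emph{squares} of the lengths have infinite sum. The
condition is optimal: every square-summable lower bound on the lengths
admits a counterexample which is planar, has degrees at most three, and
has finitely many beams in every bounded region. In particular, the
Gaffney theorem for quantum graphs fails for frames.

Two classes of frames are examined further. For chains of beams with equal
bending and torsional stiffnesses we find the exact threshold. For
triangulations of the plane we show that self-adjointness can fail even
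when all angles are bounded below.
\end{abstract}

\maketitle

\section{Introduction}

Small vibrations of a frame of elastic beams are governed by a system of
differential equations on a metric graph. Each Euler--Bernoulli beam
carries two fourth-order equations for bending and two second-order
equations for stretching and twisting, and the joints couple all four.
Berkolaiko and Ettehad \cite[Theorem 3.4]{BE} proved that for rigid joints
the strain energy corresponds to a self-adjoint operator, whose domain is
described by continuity of displacement and rotation and by balance of
forces and moments. Semi-rigid joints and concentrated masses on compact
frames were added in \cite{BaeE}, and periodic lattices were studied in
\cite{EH}; for the scalar fourth-order operator see \cite{GM}. In all
these works, as in Carlson's theory of operators of arbitrary order on
infinite graphs \cite{Car}, the edge lengths are bounded away from zero.
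In \cite{BE} this enters through the constants in the trace inequalities.
Without such a bound, the joint conditions may have to be supplemented by
a condition at infinity. For the Kirchhoff Laplacian this never happens if
the metric graph is complete \cite[Corollary 4.9]{EKMN}, in analogy with
Gaffney's theorem for manifolds. It is natural to expect the same of beam
frames, at least of those that do not accumulate anywhere in space.

In this paper we show that this expectation is wrong and we find its
correct replacement. The length of a beam has to be replaced by the
shortest of its four fundamental periods of vibration. If these periods
have infinite sum along every ray, the theorem of Berkolaiko and Ettehad
holds with no other assumption (Theorem~\ref{thm:main}). For beams with
common stiffnesses the condition reads $\sum\ell_e^2=\infty$, and no lower
bound on the lengths that violates it is sufficient
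(Theorem~\ref{thm:optimal}). The counterexamples are planar frames of
degree at most three which do not accumulate anywhere.

Two special classes show how the geometry enters. For a chain of beams
with lengths $n^{-p}$ and unit stiffnesses, the operator is self-adjoint
for every shape of the chain exactly when $p\le 3/5$. This is a case of
the necessary and sufficient condition in Theorem~\ref{thm:chain}. For
triangulations of the plane, failure has nothing to do with sharp angles:
it occurs for \emph{every} shape-regular triangulation with mesh size
comparable to $(1+|z|)^{-3/2}$ (Theorem~\ref{thm:mesh}).

The proof of sufficiency adapts the cut-off argument of Wienholtz
\cite{Wie}, with cut-offs built from a weighted path metric as in
\cite{HKMW}; for discrete bi-Laplacians see \cite{Mil}. The use of parallel
strands to imitate a weight is familiar from radial trees \cite{NS}. A
sum of squared lengths also appears in the theorem of Kostenko and Malamud
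\cite{KM} on $\delta$-interactions. There, however, a counterexample on
the half-line needs interactions that make the operator unbounded below,
whereas our energy is positive and the effect is due to geometry alone.
Two technical lemmas are proved in the Appendix, and
Section~\ref{sec:outlook} lists what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Beam frames with infinitely many joints}

We write $\{\vec E_1,\vec E_2,\vec E_3\}$ for the standard basis of
$\bR^3$. The dot product is extended bilinearly to $\bC^3$.

\subsection{Geometric description}

A \textbf{frame} is a connected graph $\Gamma=(V,E)$, finite or countable,
without loops and with finite vertex degrees. Each edge (beam) $e$ has an
origin and a terminus, a length $\ell_e\in(0,\infty)$, a right-handed
orthonormal basis $\{\vec i_e,\vec j_e,\vec k_e\}$, and positive
stiffnesses $a_e,b_e,c_e,d_e$. We identify $e$ with $[0,\ell_e]$, and put
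$s_\vt^e=1$ if the vertex $\vt$ is the origin of $e$ and $s_\vt^e=-1$ if
it is the terminus. A \textbf{ray} is an infinite path without repeated
vertices.

The operator below depends only on these data, so beams are allowed to
overlap. The following terms describe frames that can be built in space.

\begin{defn}
A frame is \textbf{embedded} if its vertices are distinct points of
$\bR^3$, each $e$ is a segment of length $\ell_e$ running from origin to
terminus in the direction $\vec i_e$, and two beams meet at most at a
common endpoint. An embedded frame is \textbf{proper} if every bounded set
meets finitely many beams. It is \textbf{planar} if it lies in the span of
$\vec E_1,\vec E_2$ and $\vec k_e=\vec E_3$ for all $e$. A frame is
\textbf{uniform} if its stiffnesses $a,b,c,d$ do not depend on $e$.
\end{defn}

In a proper frame every ray has infinite length, so the underlying metric
graph is complete.

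\subsection{Displacements, forces and moments}

A deformation is a collection $\Psi=(v_e,w_e,u_e,\eta_e)_{e\in E}$ of
functions on the beams, and $L^2(\Gamma)$ is the Hilbert space of those
with $\|\Psi\|^2=\sum_e\int_e|\Psi_e|^2dx<\infty$. Omitting the index $e$,
the displacement, rotation, force and moment are
\begin{equation}\label{eq:fields}
\begin{aligned}
\vec g&=u\vec i+w\vec j+v\vec k, &
\vec F&=cu'\vec i-bw'''\vec j-av'''\vec k,\\
\vec\omega&=\eta\vec i-v'\vec j+w'\vec k, &
\vec M&=d\eta'\vec i-av''\vec j+bw''\vec k .
\end{aligned}
\end{equation}
The conditions of \cite{BE} at a free rigid joint $\vt$ are
\begin{gather}
\vec g_e(\vt)\ \text{and}\ \vec\omega_e(\vt)\ \text{do not depend on }
e\sim\vt, \label{eq:cont}\\
\sum_{e\sim\vt}s_\vt^e\vec F_e(\vt)=\vec0,\qquad
\sum_{e\sim\vt}s_\vt^e\vec M_e(\vt)=\vec0. \label{eq:bal}
\end{gather}
Set $\cL\Psi:=(av'''',\,bw'''',\,-cu'',\,-d\eta'')$. Differentiating, we
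obtain on every beam
\begin{equation}\label{eq:flux}
\Big(\cc{\vec{\tilde g}}\cdot\vec F+\cc{\vec{\tilde\omega}}\cdot\vec M\Big)'
=a\cc{\tilde v''}v''+b\cc{\tilde w''}w''+c\cc{\tilde u'}u'
+d\cc{\tilde\eta'}\eta'-\cc{\widetilde\Psi}\cdot\cL\Psi .
\end{equation}

\subsection{Energy form and Hamiltonian}

The energy form is
\[
h[\widetilde\Psi,\Psi]:=\sum_{e\in E}\int_e\big(a_e\cc{\tilde v_e''}v_e''
+b_e\cc{\tilde w_e''}w_e''+c_e\cc{\tilde u_e'}u_e'
+d_e\cc{\tilde\eta_e'}\eta_e'\big)dx,\qquad h[\Psi]:=h[\Psi,\Psi].
\]
Its domain consists of those $\Psi\in L^2(\Gamma)$ which lie in
$H^2\oplus H^2\oplus H^1\oplus H^1$ on each beam, satisfy \eqref{eq:cont}
at each vertex, and have $h[\Psi]<\infty$. A \textbf{test vector} is an
element of $\Dom(h)$ supported on finitely many beams.

\begin{defn}
The \textbf{Hamiltonian} $H$ acts as $\cL$ on those $\Psi\in L^2(\Gamma)$
which lie in $H^4\oplus H^4\oplus H^2\oplus H^2$ on each beam, satisfy
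\eqref{eq:cont} and \eqref{eq:bal} at each vertex, and have
$\cL\Psi\in L^2(\Gamma)$.
\end{defn}

Nothing is imposed at infinity. For a finite frame, $H$ is the operator of
\cite[Theorem 3.4]{BE}. Integrating \eqref{eq:flux} gives
\begin{equation}\label{eq:green}
h[\widetilde\Psi,\Psi]=\langle\widetilde\Psi,H\Psi\rangle
\qquad\text{for every test vector }\widetilde\Psi\text{ and every }
\Psi\in\Dom(H),
\end{equation}
where the left-hand side is a finite sum.

\begin{lem}\label{lem:basic}
The form $h$ is densely defined and closed. The operator $H$ is
self-adjoint if and only if $H+1$ is injective. In that case $H$ is the
operator corresponding to $h$, and test vectors are a core for $h$.
\end{lem}

\begin{proof}
Without vertex conditions, $h$ is a direct sum of closed forms. Each
condition \eqref{eq:cont} involves finitely many beams and is continuous
in the form norm, so $h$ is closed. Let $h_0$ be the closure of its
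restriction to test vectors, which are dense in $L^2(\Gamma)$. Let $A$ be
the non-negative self-adjoint operator of either $h$ or $h_0$.

If $\Psi\in\Dom(A)$, then
$h[\widetilde\Psi,\Psi]=\langle\widetilde\Psi,A\Psi\rangle$ for all test
vectors. Those supported inside one beam show that $\Psi$ has the required
smoothness and that $A\Psi=\cL\Psi$. The values of $\vec{\tilde g}$ and
$\vec{\tilde\omega}$ at any one vertex can be chosen freely, so
\eqref{eq:flux} then yields \eqref{eq:bal}. Thus $A\subset H$.

Since $A+1$ is onto, injectivity of $H+1$ implies $H=A$. Conversely, if
$H$ is self-adjoint, then $A\subset H$ implies $H=A\ge0$. In either case
$h$ and $h_0$ have the same operator, so $h=h_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Self-adjointness of the Hamiltonian}

\subsection{The sufficient condition}

To every beam we assign the number
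\[
\tau_e:=\min\left\{\frac{\ell_e^2}{\sqrt{a_e}},\ \frac{\ell_e^2}{\sqrt{b_e}},\
\frac{\ell_e}{\sqrt{c_e}},\ \frac{\ell_e}{\sqrt{d_e}}\right\}.
\]

\begin{thm}\label{thm:main}
Suppose that
\begin{equation}\label{eq:ray}
\sum_{e\in\mathcal R}\tau_e=\infty\qquad\text{for every ray }\mathcal R
\text{ of }\Gamma.
\end{equation}
Then $H$ is self-adjoint and corresponds to the energy form $h$. Moreover,
test vectors are a core for $h$.
\end{thm}

\begin{remark}\label{rem:meaning}
Up to absolute constants, the four entries defining $\tau_e$ are the
fundamental periods of the clamped beam in bending, stretching and
twisting. Condition \eqref{eq:ray} is vacuous for finite frames, and holds
if the lengths are bounded below and the stiffnesses are bounded above.
For a uniform frame $\tau_e$ is comparable to $\min\{\ell_e,\ell_e^2\}$,
so \eqref{eq:ray} is equivalent to
\begin{equation}\label{eq:squares}
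\sum_{e\in\mathcal R}\ell_e^2=\infty\qquad\text{for every ray }\mathcal R .
\end{equation}
\end{remark}

We will need an estimate on a single beam.

\begin{lem}\label{lem:inverse}
Let $af''''=-f$ on $(0,\ell)$ and put $T=\ell^2/\sqrt a$. Then, with an
absolute constant $C$,
\[
\ell^{p}\|f^{(p)}\|\le C(1+T)^{p/2}\|f\|,\qquad p=1,2 .
\]
\end{lem}

\begin{proof}
After rescaling to $(0,1)$ the equation is $f''''=-T^2f$. Apply the
standard interpolation inequality
$\|f^{(p)}\|\le C(\|f\|+\|f''''\|)^{p/4}\|f\|^{1-p/4}$ in $L^2(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic} it suffices to show that $H\Psi=-\Psi$ implies
$\Psi=0$. Give each edge the weight $\min\{\tau_e,1\}$ and let
$\varrho(\vt)$ be the weighted distance from $\vt$ to a fixed vertex. By
\eqref{eq:ray} every ray has infinite weight. Hence each set
$\{\varrho<R\}$ is finite: otherwise K\"onig's lemma, applied to the tree
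of simple paths of weight less than $R$ issuing from the fixed vertex,
would give a ray of weight at most $R$.

For $R\ge1$ put $\chi(\vt)=\min\{1,\max\{0,2-\varrho(\vt)/R\}\}$. Let
$\delta_e$ be the increment of $\chi$ along $e$, and extend $\chi$ to $e$ by
\[
\chi(x)=\chi(0)+\delta_e\big(3(x/\ell_e)^2-2(x/\ell_e)^3\big).
\]
Then
\begin{equation}\label{eq:chi}
|\delta_e|\le\frac{\min\{\tau_e,1\}}{R},\qquad
|\chi'|\le\frac{3|\delta_e|}{2\ell_e},\qquad
|\chi''|\le\frac{6|\delta_e|}{\ell_e^2}.
\end{equation}
Since $\chi'$ vanishes at the ends of each beam, multiplication of $\Psi$
by $\chi$ multiplies all $\vec g_e(\vt)$ and $\vec\omega_e(\vt)$ by
$\chi(\vt)$. Therefore $\chi\Psi$ and $\chi^2\Psi$ are test vectors. By
\eqref{eq:green}, $h[\chi^2\Psi,\Psi]=-\|\chi\Psi\|^2$, and so
\begin{equation}\label{eq:comm}
\|\chi\Psi\|^2\le h[\chi\Psi]-\re h[\chi^2\Psi,\Psi].
\end{equation}

We evaluate the right-hand side by means of the identities
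\begin{align*}
|(\chi u)'|^2-\re\cc{(\chi^2u)'}u'&=\chi'^2|u|^2,\\
|(\chi v)''|^2-\re\cc{(\chi^2v)''}v''
&=|2\chi'v'+\chi''v|^2-2\chi'^2\re\cc vv''.
\end{align*}
By \eqref{eq:chi}, the contribution of $u_e$ is at most
$\frac94c_e\delta_e^2\ell_e^{-2}\|u_e\|^2\le\frac94R^{-2}\|u_e\|^2$, and
likewise for $\eta_e$. With $T=\ell_e^2/\sqrt{a_e}$,
Lemma~\ref{lem:inverse} bounds the contribution of $v_e$ by
\[
C\,\frac{a_e\delta_e^2}{\ell_e^4}(1+T)\|v_e\|^2
\le\frac{C}{R^2}\,\frac{\min\{T,1\}^2(1+T)}{T^2}\|v_e\|^2
\le\frac{2C}{R^2}\|v_e\|^2,
\]
and likewise for $w_e$. Thus $\|\chi\Psi\|^2\le C'R^{-2}\|\Psi\|^2$ with
an absolute constant $C'$. As $R\to\infty$ we have $\chi\to1$ pointwise,
and we conclude that $\Psi=0$.
\end{proof}

\subsection{Optimality of the condition}

Choose a root vertex. A beam belongs to \textbf{generation} $n\ge1$ if its
nearer endpoint is $n-1$ edges away from the root. We say that a frame is
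\textbf{bounded below by} a sequence $(\lambda_n)$ if, for some choice of
the root, all beams of generation $n$ have length at least $\lambda_n$.

\begin{thm}\label{thm:optimal}
Fix $a,b,c,d>0$ and consider uniform frames with these stiffnesses. For
any sequence of positive numbers $(\lambda_n)$ the following are
equivalent:
\begin{enumerate}[(i)]
\item $\sum_n\lambda_n^2=\infty$;
\item $H$ is self-adjoint for every frame bounded below by $(\lambda_n)$;
\item $H$ is self-adjoint for every proper planar frame with degrees at
most three that is bounded below by $(\lambda_n)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:gauge}
Let $\phi\colon(0,\infty)\to(0,\infty)$ be non-decreasing. Divergence of
$\sum\phi(\ell_e)$ along all rays implies self-adjointness, for all
uniform frames with given stiffnesses, if and only if
$\phi(\ell)=O(\ell^2)$ as $\ell\to0$. The same is true within the class of
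proper planar frames. In particular, completeness does not imply
self-adjointness.
\end{cor}

\begin{remark}
The following heuristic picture, which is not used in the proofs, explains
the exponent. A tight zigzag of beams of length $r$ can rotate through an
angle $\theta$ while its points move only by about $r\theta$. Rotation
then has stiffness of order $1$ and inertia of order $r^2$, so it travels
at speed $1/r$ and crosses one beam in time $r^2$. In the construction
below, a constant force stretches the beams just enough to let the zigzag
drift to infinity without increasing the displacement.
\end{remark}

Call a frame \textbf{singular} if $\Dom(H)$ contains a vector of infinite
energy. By Lemma~\ref{lem:basic}, the Hamiltonian of a singular frame is
not self-adjoint. We will construct a singular frame with overlapping
beams and then pull them apart. This relies on three lemmas, of which the
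first two are proved in the Appendix.

\begin{lem}\label{lem:stable}
If a frame is singular, there are numbers $\varepsilon_e>0$ such that it
remains singular when the length and the basis vectors of every beam $e$
are changed by less than $\varepsilon_e$.
\end{lem}

\begin{lem}\label{lem:weights}
Let $\sum\lambda_n^2<\infty$. There exist numbers $r_n>\lambda_n$ and
$\mu_n\in\{1,2,4,\dots\}$ such that, with $t_n:=\sum_{m\le n}r_m/\mu_m$,
\begin{enumerate}[(a)]
\item $r_{n-1}\le\sqrt2\,r_n$;
\item $\mu_1=1$, $\mu_{2m}=\mu_{2m-1}$ and
$\mu_{n+1}/\mu_n\in\{\frac12,1,2\}$;
\item $t_n\to\infty$ and $\sum_n\mu_nr_n^3(2+t_n)^4<\infty$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:zigzag}
Let $r_n,\mu_n$ satisfy (a)--(c) and let $\beta>0$. There is a planar
polygonal line, parameterized by arc length $s\ge0$, whose $n$-th segment
has length $r_n$ and direction
$\vec i_n=\kappa_n\vec E_1+\sigma_n\vec E_2$, with the following
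properties. Its second coordinate $y(s)$ increases strictly from $1$ to
$\infty$. There are continuous functions $\theta(s)$ and
$\vec G(s)=G_1(s)\vec E_1+G_2(s)\vec E_2$ such that on the $n$-th segment
\begin{equation}\label{eq:zig}
\theta'=\frac{\beta y}{\mu_n},\qquad
\vec G'=\frac{\kappa_n}{\mu_n}\vec i_n+\theta\vec j_n,\qquad
|\vec G|\le4(1+\beta)\,r_n(2+t_n)^2,
\end{equation}
where $\vec j_n=-\sigma_n\vec E_1+\kappa_n\vec E_2$.
\end{lem}

\begin{proof}
Put $s_n=r_1+\dots+r_n$ and $s_0=t_0=0$. Start from $y(0)=1$,
$\theta(0)=2$, $\vec G(0)=\vec0$, and suppose that everything is defined
up to $s_{n-1}$. A choice of $\sigma_n\in[0,1]$ determines $y$ and
$\theta$ on the $n$-th segment. The mean value $\theta_n$ of $\theta$
there depends continuously on $\sigma_n$ and is at least $2$. By the
intermediate value theorem we can choose $\sigma_n\in(0,1)$ with
\begin{equation}\label{eq:slope}
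\mu_n\sigma_n\theta_n=1-\sigma_n^2 .
\end{equation}
Take $\kappa_n=\pm\sqrt{1-\sigma_n^2}$, with the sign chosen so that
$\kappa_nG_2(s_{n-1})\le0$. Define $\vec G$ by its equation in
\eqref{eq:zig}, which in components reads
\[
G_1'=\frac{\kappa_n^2}{\mu_n}-\sigma_n\theta,\qquad
G_2'=\kappa_n\Big(\theta+\frac{\sigma_n}{\mu_n}\Big).
\]
This completes the recursion. Note that $\theta$ increases, and that
\eqref{eq:slope} gives
\begin{equation}\label{eq:sigma}
\frac{3}{4\mu_n\theta_n}\le\sigma_n\le\frac1{\mu_n\theta_n}
\le\frac1{2\mu_n}\le\frac12 .
\end{equation}

The upper bound in \eqref{eq:sigma} implies $y(s_n)\le1+t_n/2$. Hence
\begin{equation}\label{eq:theta}
\theta_n\le2+\beta t_n(1+t_n/2)\le(1+\beta)(2+t_n)^2 .
\end{equation}
Suppose that $y$ were bounded by some $Y$. Then
$\theta_n\le2+\beta Yt_n$, and the lower bound in \eqref{eq:sigma} gives
\[
y(s_n)-y(s_{n-1})=\sigma_nr_n\ge\frac34\,\frac{t_n-t_{n-1}}{2+\beta Yt_n}.
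\]
Since $t_n\to\infty$, these terms have infinite sum by the Abel--Dini
theorem. This contradiction shows that $y\to\infty$.

It remains to estimate $\vec G$. By \eqref{eq:slope} the mean of $G_1'$ on
each segment is zero, so $G_1(s_n)=0$ for all $n$. Put
$\rho_n=|G_2(s_n)|$. Our choice of sign gives
$\rho_n=|\rho_{n-1}-\Delta_n|$, where
\[
\Delta_n=|\kappa_n|\,r_n\Big(\theta_n+\frac{\sigma_n}{\mu_n}\Big)
\in\Big[\frac{\sqrt3}2r_n\theta_n,\ \frac54r_n\theta_n\Big].
\]
We claim that $\rho_n\le\frac54r_n\theta_n$. This is clear for $n=1$. If
it holds for $n-1$, then $\rho_{n-1}\le\frac54\sqrt2\,r_n\theta_n$ by (a).
The claim follows for $n$ because
$\rho_n\le\max\{\Delta_n,\rho_{n-1}-\Delta_n\}$ and
$\frac54\sqrt2-\frac{\sqrt3}2<\frac54$.

Finally, $|\vec G'|\le1+\theta\le\frac32\theta$. On the $n$-th segment we
therefore have
$|\vec G|\le\rho_{n-1}+\frac32r_n\theta_n\le4r_n\theta_n$, and
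\eqref{eq:theta} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
A ray contains beams of all sufficiently large generations. Hence (i)
implies \eqref{eq:squares}, and Theorem~\ref{thm:main} gives (ii). Clearly
(ii) implies (iii). Assume now that $\sum\lambda_n^2<\infty$. Take
$r_n,\mu_n$ from Lemma~\ref{lem:weights} and the polygonal line from
Lemma~\ref{lem:zigzag} with $\beta=c/b$.

The first step is to define the graph. It has $\nu_0=1$ vertex (the root)
at level $0$, and $\nu_n=\min\{\mu_n,\mu_{n+1}\}$ vertices at level
$n\ge1$. Generation $n$ consists of $\mu_n$ beams. The $m$-th of them runs
from vertex number $\lceil m\nu_{n-1}/\mu_n\rceil$ of level $n-1$ to
vertex number $\lceil m\nu_n/\mu_n\rceil$ of level $n$. A vertex of level
$n\ge1$ thus has $\mu_n/\nu_n$ incoming and $\mu_{n+1}/\nu_n$ outgoing
beams. By (b), its degree is at most three, and equals two if $n$ is odd.
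We give every beam of generation $n$ the length $r_n$ and the basis
$\{\vec i_n,\vec j_n,\vec E_3\}$, so that it is a copy of the $n$-th
segment.

The second step is to show that this frame is singular. On each beam of
generation $n$ put
\[
u=\vec G\cdot\vec i_n,\qquad w=\vec G\cdot\vec j_n,\qquad v=\eta=0 .
\]
By \eqref{eq:zig}, $u'=\kappa_n/\mu_n$, $w'=\theta$, $w''=\beta y/\mu_n$
and $w'''=\beta\sigma_n/\mu_n$. Therefore $\cL\Psi=0$, and since
$\kappa_n\vec i_n-\sigma_n\vec j_n=\vec E_1$,
\[
\vec g=\vec G,\qquad\vec\omega=\theta\vec E_3,\qquad
\vec F=\frac{c}{\mu_n}\vec E_1,\qquad\vec M=\frac{cy}{\mu_n}\vec E_3 .
\]
Condition \eqref{eq:cont} holds because $\vec G$ and $\theta$ are
continuous. At a vertex of level $n\ge1$, the incoming forces and the
outgoing forces each add up to $c\vec E_1/\nu_n$, and the moments each add
up to $cy\vec E_3/\nu_n$. So \eqref{eq:bal} holds there. By
\eqref{eq:zig} and (c),
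\[
\|\Psi\|^2\le16(1+\beta)^2\sum_n\mu_nr_n^3(2+t_n)^4<\infty,\qquad
h[\Psi]\ge\sum_n\mu_nr_n\,\frac{b\beta^2}{\mu_n^2}=\infty .
\]
On the first beam, multiply $\Psi$ by a smooth function which vanishes
near the root and equals $1$ near the other end. The result lies in
$\Dom(H)$ and has infinite energy.

The last step is to separate the beams. Place the $m$-th vertex of level
$n$ at the $n$-th corner of the polygonal line, shifted by
$m\delta_n\vec E_1$ with $\delta_n>0$. Join the vertices by straight
beams, keeping $\vec k=\vec E_3$. Each $\delta_n$ affects only finitely
many beams. We can therefore choose the $\delta_n$ so small that
Lemma~\ref{lem:stable} applies and the lengths in generation $n$ still
exceed $\lambda_n$.

Generation $n$ lies in the strip $y(s_{n-1})\le y\le y(s_n)$ and touches
its boundary only at vertices. Any two of its beams have their endpoints
in the same weak order on both boundary lines, and in strict order on the
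line of odd level. Hence they meet at most at a common endpoint. The frame
is thus embedded and planar, and it is proper because $y(s_n)\to\infty$.
It is singular, so (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauge}]
If $\phi(\ell)=O(\ell^2)$, divergence of $\sum\phi(\ell_e)$ implies
\eqref{eq:squares}. Otherwise pick $x_j\le2^{-j}$ with
$\phi(x_j)\ge4^jx_j^2$, and form $(\lambda_n)$ by repeating each $x_j$
exactly $\lceil4^{-j}x_j^{-2}\rceil$ times. Then $\sum\lambda_n^2<\infty$
and $\sum\phi(\lambda_n)=\infty$. Theorem~\ref{thm:optimal} gives a proper
planar frame bounded below by $(\lambda_n)$ whose Hamiltonian is not
self-adjoint. Since $\phi$ is non-decreasing, $\sum\phi(\ell_e)$ diverges
along each of its rays.
\end{proof}

\begin{exmp}
The choice $r_n=1/(n+2)$, $\mu_n=1$ satisfies (a)--(c). So there is a
simple planar polygonal line, with sides $\frac13,\frac14,\frac15,\dots$
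and going off to infinity, whose Hamiltonian is not self-adjoint.
\end{exmp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other joints and special frames}

\subsection{General joints}

Rigidity plays no role in Theorem~\ref{thm:main}. Let $X_\vt(\Psi)$ be the
list of the vectors $\vec g_e(\vt),\vec\omega_e(\vt)$, $e\sim\vt$. At each
vertex fix a subspace $K_\vt\subset\bC^{6\deg\vt}$ and a non-negative form
$q_\vt$ on it. Add $\sum_\vt q_\vt[X_\vt(\Psi)]$ to the energy, replace
\eqref{eq:cont} by $X_\vt(\Psi)\in K_\vt$, and replace \eqref{eq:bal} by
\[
\sum_{e\sim\vt}s_\vt^e\Big(\cc{\vec{\tilde g}_e}\cdot\vec F_e(\vt)
+\cc{\vec{\tilde\omega}_e}\cdot\vec M_e(\vt)\Big)
=q_\vt[\widetilde X,X_\vt(\Psi)]
\quad\text{for all }
\widetilde X=(\vec{\tilde g}_e,\vec{\tilde\omega}_e)_{e\sim\vt}\in K_\vt .
\]
This includes clamped, pinned and guided joints, joints supported by
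springs, and the massless case of the semi-rigid joints of \cite{BaeE}.

\begin{cor}
Theorem~\ref{thm:main} holds for every choice of $K_\vt$ and $q_\vt\ge0$.
\end{cor}

\begin{proof}
Identity \eqref{eq:green} and Lemma~\ref{lem:basic} are proved as before.
Since $X_\vt(\chi\Psi)=\chi(\vt)X_\vt(\Psi)$, the vectors $\chi\Psi$ and
$\chi^2\Psi$ are still test vectors, and the terms with $q_\vt$ cancel on
the right-hand side of \eqref{eq:comm}.
\end{proof}

\subsection{Slender beams}

The counterexamples above use beams that are short compared with
$\sqrt{b/c}$. If the bending stiffnesses shrink with the length, the
analogue of Gaffney's theorem is restored.

\begin{cor}
Let $a_e,b_e\le C\ell_e^2$ and $c_e,d_e\le C$ for all $e$. If every ray
has infinite length, then $H$ is self-adjoint.
\end{cor}

\begin{proof}
We have $\tau_e\ge\ell_e/\sqrt C$, so \eqref{eq:ray} holds.
\end{proof}

\subsection{Chains}

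A \textbf{chain} is a frame consisting of a single ray $e_1,e_2,\dots$,
oriented away from its free end. Write $\ell_n$ for the length of $e_n$
and $s_n=\ell_1+\dots+\ell_n$, with $s_0=0$. In the absence of branching,
condition \eqref{eq:squares} can be weakened. The resulting criterion has
the form of Hamburger's criterion for strings (compare \cite{KM}).

\begin{thm}\label{thm:chain}
Consider uniform chains with $a=b=d$ and prescribed lengths $\ell_n$. The
Hamiltonian is self-adjoint for every such chain if and only if
\begin{equation}\label{eq:chain}
\sum_n\ell_n^3s_n^2=\infty .
\end{equation}
If \eqref{eq:chain} fails, there is an embedded planar counterexample. For
$\ell_n=n^{-p}$, condition \eqref{eq:chain} means $p\le3/5$.
\end{thm}

\begin{proof}
Assume \eqref{eq:chain}, which forces $s_n\to\infty$. Suppose that
$H\Psi=-\Psi$ with $\Psi\ne0$; we may take $\Psi$ real. By the joint
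conditions, $\vec g,\vec\omega,\vec F,\vec M$ are continuous functions of
the arc length $s\ge0$, and $\vec F(0)=\vec M(0)=\vec0$. The equation
gives $\vec F'=\vec g$, and $a=b=d$ gives $\vec M=a\vec\omega'$. Hence
$Y=(\vec F,\sqrt a\,\vec\omega)$ is a $C^1$ curve in $\bR^6$, and
\[
\Phi:=Y\cdot Y'=\vec g\cdot\vec F+\vec\omega\cdot\vec M .
\]
By \eqref{eq:flux},
$\Phi'=a|\vec\omega'|^2+c|u'|^2+|\Psi|^2\ge|Y'|^2$. Since $\Phi(0)=0$ and
$\Psi\neq0$, we have $\Phi>0$ for all large $s$. For such $s$,
\[
|Y|'=\frac{\Phi}{|Y|}>0,\qquad
|Y|''=\frac1{|Y|}\Big(\Phi'-\frac{(Y\cdot Y')^2}{|Y|^2}\Big)\ge0
\quad\text{a.e.},
\]
so $|Y|$ grows at least linearly. On the other hand,
$|\vec F(s)|\le\sqrt s\,\|\Psi\|$. Therefore
$|\vec\omega(s)|\ge\varepsilon s$ for some $\varepsilon>0$ and all large
$s$. For large $n$, Lemma~\ref{lem:inverse} now gives
\[
\frac{\varepsilon^2}3\ell_ns_n^2\le\int_{e_n}|\vec\omega|^2ds
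\le C(1+\ell_n^{-2})\|\Psi_{e_n}\|^2 .
\]
It follows that $\sum\ell_n^3s_n^2/(1+\ell_n^2)<\infty$. This forces
$\ell_n\to0$ and then contradicts \eqref{eq:chain}. By
Lemma~\ref{lem:basic}, $H$ is self-adjoint.

Assume now that \eqref{eq:chain} fails. If $\sum\ell_n<\infty$, take a
straight chain: $u=\cosh(s/\sqrt c)$, $v=w=\eta=0$ lies in the kernel of
$H+1$. If $\sum\ell_n=\infty$, we fold the chain along a line. Let
$\vec i_n=\kappa_n\vec E_1$, $\vec j_n=\kappa_n\vec E_2$,
$\vec k_n=\vec E_3$. Define $G$ and $\kappa_n=\pm1$ recursively by
\[
G(0)=0,\qquad \kappa_nG(s_{n-1})\le0,\qquad G'(s)=\kappa_ns\ \text{ on }e_n .
\]
For $w=\kappa_nG$ and $u=v=\eta=0$ we get $\cL\Psi=0$,
$\vec g=G\vec E_2$, $\vec\omega=s\vec E_3$, $\vec F=\vec0$ and
$\vec M=b\vec E_3$. The joint conditions hold except at the free end, and
the energy is $b\sum\ell_n=\infty$.

Put $\rho_n=|G(s_n)|$. Then $\rho_n=|\rho_{n-1}-\Delta_n|$ with
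$\Delta_n=(s_n^2-s_{n-1}^2)/2\in[\ell_ns_n/2,\ \ell_ns_n]$. Considering
the cases $\rho_{n-1}\ge\Delta_n$ and $\rho_{n-1}<\Delta_n$ separately, we
see that
\[
\Delta_n\rho_{n-1}^2\le\rho_{n-1}^3-\rho_n^3+2\Delta_n^3 .
\]
Divide by $s_n$ and sum over $n$. Since $\rho_0=0$ and $s_n$ increases,
the cubes of $\rho$ make a non-positive contribution, and we obtain
$\sum\ell_n\rho_{n-1}^2\le4\sum\ell_n^3s_n^2<\infty$. On $e_n$ we have
$|G|\le\rho_{n-1}+\ell_ns_n$, so $\Psi\in L^2(\Gamma)$. Cutting $\Psi$ off
near the free end shows that the folded chain is singular. By
Lemma~\ref{lem:stable} it stays singular if each $\vec i_n$ is turned
slightly towards $\vec E_2$, and this makes it embedded.

Finally, for $\ell_n=n^{-p}$ with $p<1$ the terms in \eqref{eq:chain} are
comparable to $n^{2-5p}$, while for $p\ge1$ the series converges.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
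\section{Example: a triangulated plane}

The zigzags constructed so far have very sharp corners. We now show that
self-adjointness can also fail for frames with no such degeneracy.
Identify the span of $\vec E_1,\vec E_2$ with $\bC$. Consider a locally
finite triangulation of $\bC$ in which all angles are at least
$\alpha>0$, and in which the diameter $\ell_T$ of each triangle $T$
satisfies
\begin{equation}\label{eq:mesh}
C^{-1}(1+|z|)^{-\gamma}\le\ell_T\le C(1+|z|)^{-\gamma},\qquad z\in T .
\end{equation}
Such triangulations exist for every $\gamma\ge0$. For instance, quarter
the squares of the unit grid repeatedly until each has side at most
$(1+|z|)^{-\gamma}$ at its center $z$, and join each center to all grid
points on the boundary of its square. Let $\Gamma$ be a uniform planar
frame formed by the edges of the triangulation. It is proper and has
bounded degrees.

\begin{thm}\label{thm:mesh}
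If $\gamma\le1$, then $H$ is self-adjoint. If $\gamma>4/3$ and
$\gamma\ne2$, then test vectors are not a core for $h$, and $H$ is not
self-adjoint.
\end{thm}

\begin{proof}
Along a ray starting at $z_0$, the sum $\sum\ell_e^2$ is at least a
constant times $\int_0^\infty(1+|z_0|+s)^{-\gamma}ds$. So
\eqref{eq:squares} holds for $\gamma\le1$.

If $\gamma>4/3$ and $\gamma\neq2$, there is an integer $m$ with
\begin{equation}\label{eq:m}
\gamma+2<2m<3\gamma .
\end{equation}
Indeed, $m=2$ works for $\gamma<2$, and for $\gamma>2$ the interval in
\eqref{eq:m} is longer than $2$. After a translation, we may assume that
$0$ is interior to a triangle. We will find a continuous functional on
$\Dom(h)$ which vanishes on test vectors but is not zero.

Let $\Psi\in\Dom(h)$ be real. Let $G\colon\bC\to\bC$ be affine on each
triangle and equal to $\vec g\cdot\vec E_1+\ii\,\vec g\cdot\vec E_2$ at
the vertices. Let $e$ be a side of $T$, with direction $\zeta_e\in\bC$,
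$|\zeta_e|=1$. The increment of $G$ along $e$ is
$\ell_e(\zeta_e\,\partial G+\cc{\zeta_e}\,\bar\partial G)$, where
$\partial,\bar\partial$ are the Wirtinger derivatives on $T$. Hence the
mean value of $w_e'$ is
\[
p_e=\frac{w_e(\ell_e)-w_e(0)}{\ell_e}
=\im\partial G+\im\big(\cc{\zeta_e}^{\,2}\,\bar\partial G\big).
\]
The three points $\cc{\zeta_e}^{\,2}$ lie on the unit circle, and their
mutual distances are twice the sines of the angles of $T$. They form a
triangle similar to $T$, whose width in every direction is at least
$2\sin^2\alpha$. Therefore
$2\sin^2\!\alpha\,|\bar\partial G|\le\max_{e,e'}|p_e-p_{e'}|$.

By \eqref{eq:cont}, $w'=\vec\omega\cdot\vec E_3$ is continuous along
$\partial T$, so $|p_e-p_{e'}|^2\le3\ell_T\int_{\partial T}|w''|^2$. The
area of $T$ is at most $\ell_T^2$. Summing over the triangles and using
\eqref{eq:mesh}, we obtain
\[
\int_\bC(1+|z|)^{3\gamma}|\bar\partial G|^2dA\le C\,h[\Psi].
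\]
Since $2m<3\gamma$, the Cauchy--Schwarz inequality shows that the
real-linear functional
\[
\Lambda(\Psi):=\int_\bC z^{m-1}\bar\partial G\,dA
=\lim_{R\to\infty}\frac1{2\ii}\oint_{|z|=R}z^{m-1}G\,dz
\]
satisfies $|\Lambda(\Psi)|^2\le C\,h[\Psi]$. The second expression, which
follows from Stokes' theorem, shows that $\Lambda$ vanishes on real test
vectors.

Now let $\varphi(z)=z^{-m}$ and define a real vector $\Psi_*$ by
$u_e+\ii w_e=\cc{\zeta_e}\,\varphi$ and $v_e=\eta_e=0$. Its displacement
is $\varphi$, and $u_e'+\ii w_e'=\varphi'(z)$ does not depend on the
direction of $e$. So \eqref{eq:cont} holds. Also $|w_e''|\le|\varphi''|$.
The perimeter of $T$ is at most a constant times its area divided by
$\ell_T$, so
\[
\|\Psi_*\|^2+h[\Psi_*]\le C\int_\Gamma(1+|z|)^{-2m}ds
\le C\int_\bC(1+|z|)^{\gamma-2m}dA<\infty
\]
by \eqref{eq:m}. Thus $\Psi_*\in\Dom(h)$. Its interpolant satisfies
$G=z^{-m}+O(|z|^{-m-1})$ at infinity, whence $\Lambda(\Psi_*)=\pi$.

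If $\Psi_*$ were a limit of test vectors in the form norm, it would also
be the limit of their real parts, and $\Lambda(\Psi_*)$ would be zero. So
test vectors are not a core, and Lemma~\ref{lem:basic} shows that $H$ is
not self-adjoint.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outlook}\label{sec:outlook}

Condition \eqref{eq:ray} is optimal in the sense of
Theorem~\ref{thm:optimal}, but it is not necessary for an individual
frame, as Theorem~\ref{thm:chain} shows. A criterion for a given frame
must take into account both the branching and the directions of the beams,
and we do not have one. We have also proved optimality only for uniform
frames. It is open whether $\tau_e$ is the best possible weight when the
stiffnesses vary from beam to beam.

For triangulations, the cases $1<\gamma\le4/3$ and $\gamma=2$ are not
decided here. For chains, we do not know whether the threshold
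\eqref{eq:chain} persists without the assumption $a=b=d$.

When $H$ is not self-adjoint, one would like to describe the admissible
conditions at infinity. For the Laplacian, part of this description can be
given in terms of graph ends \cite{KMN}. A triangulated plane has only one
end, while \eqref{eq:m} has many solutions for large $\gamma$. This
suggests that frames require a finer notion of boundary.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Stability of singular frames}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $\Psi\in\Dom(H)$ have infinite energy. Change the basis of a beam $e$,
and change its length to $\tilde\ell_e$. On the new beam consider
\[
\widetilde\Psi_e(x)=\Psi_e(x\ell_e/\tilde\ell_e)+P_e(x),
\]
where $P_e$ is a polynomial of degree at most $7$ in the components $v,w$
and at most $3$ in $u,\eta$.

By \eqref{eq:fields}, prescribing $\vec g,\vec\omega,\vec F,\vec M$ at an
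endpoint amounts to prescribing the derivatives of $v,w$ of orders
$0,\dots,3$ and those of $u,\eta$ of orders $0,1$. By Hermite
interpolation, there is a unique $P_e$ for which these four vectors,
computed for $\widetilde\Psi_e$ in the new basis, equal the old ones at
both ends. The coefficients of $P_e$ tend to zero as the new length and
basis tend to the old ones.

Enumerate the beams. For the $n$-th beam choose $\varepsilon_e$ so small
that $\|\Psi_e\|^2$, $\|\cL\Psi_e\|^2$ and the energy of $\Psi_e$ each
change by less than $2^{-n}$. Conditions \eqref{eq:cont} and
\eqref{eq:bal} involve only the end values that we have preserved. Hence
$\widetilde\Psi$ lies in the domain of the new Hamiltonian and has
infinite energy.
\end{proof}

\section{Choice of lengths and multiplicities}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Put $p_m=\max\{2\lambda_m,1/m\}$ and $r_n=\sup_m2^{-|n-m|/2}p_m$. Then
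$r_n>\lambda_n$ and $2^{-1/2}\le r_{n+1}/r_n\le2^{1/2}$, which gives (a).
Moreover, $\sum r_n=\infty$ and $\sum r_n^2\le3\sum p_m^2<\infty$.

We can therefore choose disjoint finite intervals of integers
$W_0=\{1\},W_1,W_2,\dots$, in increasing order, such that for $j\ge1$
\begin{equation}\label{eq:windows}
1\le\sum_{n\in W_j}r_n\le2,\qquad\sum_{n\ge\min W_j}r_n^2\le2^{-j}.
\end{equation}
Let $W$ be their union and define
\[
f(n)=\min\Big\{\max\{0,\log_2(1/r_n)\},\ \tfrac12\dist(n,W)\Big\},\qquad
\mu_{2m-1}=\mu_{2m}=2^{\lfloor f(2m-1)\rfloor}.
\]
We have $f(1)=0$ and $|f(n+1)-f(n)|\le\frac12$. This gives (b), as well as
$2^{f(n)-3/2}\le\mu_n\le2^{f(n)+1/2}$. Consequently $\mu_n=1$ on $W$, the
sequence $\mu_nr_n$ is bounded, and
\[
\frac1{\mu_n}\le3\big(r_n+2^{-\dist(n,W)/2}\big).
\]

Since $\mu_n=1$ on $W$, \eqref{eq:windows} implies $t_n\to\infty$. Each
interval $W_j$, and each gap between consecutive intervals, contributes a
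uniformly bounded amount to $\sum_mr_m2^{-\dist(m,W)/2}$. Hence
$t_n\le C(j+1)$ for $n<\min W_{j+1}$. Using \eqref{eq:windows} once more,
\[
\sum_n\mu_nr_n^3(2+t_n)^4\le C\sum_nr_n^2(2+t_n)^4
\le C\sum_{j\ge0}2^{-j}(j+1)^4<\infty ,
\]
which is (c).
\end{proof}

\end{document}
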